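\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\newcommand{\cf}{\mathrel{\Box\!\!\rightarrow}}
\newcommand{\vvee}{\mathbin{\backslash\!\!\backslash\!/}}
\newcommand{\dep}[2]{{=}(#1;#2)}
\newcommand{\con}[1]{{=}(#1)}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\COV}{\mathcal{CO}_{\vvee}}
\newcommand{\COD}{\mathcal{COD}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SET}[1]{\mathbf{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ru}[1]{\textsf{#1}}
\newcommand{\we}{\mathsf w}
\newcommand{\so}{\mathsf s}

\title{Counterfactuals and dependencies on arbitrary causal teams:\\ expressive power and the limits of axiomatization}
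\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero and Yang characterized and axiomatized the languages $\CO$, $\COV$ and $\COD$ over recursive causal teams of finite signature. We determine which of their completeness theorems survive when both recursivity and finiteness are dropped. The languages $\CO$ and $\COV$ have complete natural deduction systems for countable signatures. The language $\COD$ has an effective complete system if and only if at most one variable has an infinite range. For finitely many variables we also characterize the expressive power of $\CO$ and $\COV$, and show that $\COD$ and $\COV$ are equivalent exactly when all ranges are finite. As a by-product, coherence of quantifier-free formulas of dependence logic is undecidable.

\medskip\noindent\emph{Keywords:} Interventionist counterfactuals, causal teams, dependence logic, completeness, undecidability.
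\end{abstract}

\section{Introduction}

An interventionist counterfactual $\SET X=\SET x\cf\varphi$ reports the effect of overriding some equations of a causal model. The logic of these conditionals was developed for single models in \cite{GalPea,Hal,Bri,Zha}. Barbero and Sandu \cite{BarSan} evaluated them instead on \emph{causal teams}, which attach a set of assignments to one system of equations. Their basic language $\CO$ can then be extended with dependence atoms, giving $\COD$, or with the intuitionistic disjunction, giving $\COV$.

Barbero and Yang \cite{BY20,BY22} determined the expressive power of the three languages and gave complete deduction systems, for causal teams and for \emph{generalized} causal teams, in which the equations may vary. They assume that the signature is finite and that the equations are recursive. They indicate how to cover systems with unique solutions, and leave the general case open. Neither assumption belongs to the original notion: the causal teams of \cite{BarSan} may have cycles, and their variables may have arbitrary ranges.

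In this paper we remove both assumptions. The outcome depends on the number $\iota$ of variables with infinite range. For finitely many variables it is summarized below. Every entry holds for causal and for generalized causal teams, with or without recursivity.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\iota=0$ & $\iota=1$ & $\iota\geq2$\\\hline
consequence in $\CO$, $\COV$ & strongly complete system & \multicolumn{2}{c|}{complete system, decidable}\\\hline
consequence in $\COD$ & strongly complete system & decidable & $\Pi^0_1$-complete\\\hline
$\COD$ compared with $\COV$ & equivalent & \multicolumn{2}{c|}{incomparable}\\\hline
\end{tabular}
\end{center}
For $\iota>0$ completeness refers to finite sets of premises, which is unavoidable since compactness fails. The table shows that \emph{$\COD$ is effectively axiomatizable if and only if $\iota\leq1$}. We prove that this dichotomy, and the axiomatizability of $\CO$ and $\COV$, persist with infinitely many variables.

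The first column is the closest to earlier work. Halpern \cite{Hal} axiomatized unnested counterfactuals over finite non-recursive models. Barbero \cite{Bar} axiomatized Halpern-style languages over teams of finite signature with indeterministic and possibly cyclic laws, using a different notion of intervention. That notion comes from Barbero and Galliani \cite{BarGal}, who also decide a satisfiability problem for causal team languages. Infinite signatures have been treated for single models by Ibeling and Icard \cite{IbeIca} and by Halpern and Peters \cite{HalPet}; our rules with a fresh value adapt a rule of the latter. Consequence in propositional and modal dependence logic is decidable \cite{Han}. Over infinite domains, the implication problem for disjunctions of two dependence atoms is raised in \cite{FKM}. Our undecidability proof uses longer formulas and does not settle that case, but it does settle the question, left open in \cite{Coh}, of whether coherence of quantifier-free formulas is decidable.

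Our strategy for the positive results is to reduce formulas to flat \emph{resolutions}, as in \cite{Cia,YanVaa,BY20}, and then to build one model for each resolution of the conclusion. The models are built simultaneously, so that they can share their equations. For the negative result we read a team over two variables as a bipartite graph. The premise restricts the local shape of the graph, and the conclusion asserts an edge colouring which is obstructed only by a tiled rectangle.

Section \ref{syn} fixes syntax and semantics, and Section \ref{exp} treats expressive power. Section \ref{ded} gives the deduction systems. Sections \ref{dec} and \ref{und} contain the decidability and undecidability results. Section \ref{inf} allows infinitely many variables.

\section{Syntax and semantics}\label{syn}

\subsection{Formal languages}

A \textbf{signature} $\sigma=(\Dom,\Ran)$ consists of a set $\Dom$ of at least two variables\footnote{This loses nothing, since one can add a variable with a single value.} and, for each $V\in\Dom$, a range $\Ran(V)$, which is a nonempty initial segment of $\mathbb N$, possibly all of $\mathbb N$. Until Section \ref{inf}, $\Dom$ is finite. Let $\iota$ be the number of infinite ranges, and put $\SET W_V=\Dom\setminus\{V\}$. The languages are given by
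\begin{align*}
\CO:&\quad\alpha::=X=x\mid\neg\alpha\mid\alpha\land\alpha\mid\alpha\lor\alpha\mid\SET X=\SET x\cf\alpha,\\
\COV:&\quad\varphi::=\alpha\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\vvee\varphi\mid\SET X=\SET x\cf\varphi,\\
\COD:&\quad\varphi::=\alpha\mid\dep{\SET X}{Y}\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\SET X=\SET x\cf\varphi.
\end{align*}
The letters $\alpha,\beta,\gamma,\delta$ stand for $\CO$-formulas. We write $\con Y$ for $\dep{}{Y}$, $\alpha\supset\varphi$ for $\neg\alpha\lor\varphi$, and $k\cdot\varphi$ for the $\lor$-disjunction of $k$ copies of $\varphi$. The empty disjunction is $\bot$.

An antecedent is identified with its nonempty set of conjuncts. A consistent antecedent is thus a partial assignment, and we call it an \textbf{intervention}. Conversely, we read assignments as conjunctions of equations. We abbreviate $I\cf\varphi$ as $[I]\varphi$ and $\neg[I]\neg\alpha$ as $\dia I\alpha$. The intervention $IJ$ agrees with $J$ on $\dom J$ and with $I$ on $\dom I\setminus\dom J$. The restriction of an assignment $t$ to $\SET W_V$ is written $t_{-V}$.

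\subsection{Causal teams and generalized causal teams}

A \textbf{system of functions} $\F$ selects a set of endogenous variables and gives each of them a set of parents $PA_V\subseteq\SET W_V$ and a function $\F_V:\Ran(PA_V)\to\Ran(V)$. The other variables are exogenous. The system is \textbf{recursive} if its parent graph is acyclic. A \textbf{model} is a pair $m=(s,\F)$ in which the assignment $s$ is compatible with $\F$, that is, $s(V)=\F_V(s(PA_V))$ for all endogenous $V$.

We intervene as in \cite{Hal}. Let $\F_I$ be $\F$ without the functions for the variables of $I$. Let $P_m(I)$ be the set of assignments $t\supseteq I$ that are compatible with $\F_I$ and agree with $s$ on the exogenous variables outside $\dom I$. Put $m_I=\{(t,\F_I)\mid t\in P_m(I)\}$. For recursive $\F$ this is the single outcome used in \cite{BY20}. In general it may be empty or infinite. Directly from the definition,
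\begin{equation}\label{nest}
P_{m'}(J)=P_m(IJ)\qquad\text{for all }m'\in m_I.
\end{equation}

A \textbf{generalized causal team} is a set $T$ of models. It is a \textbf{causal team} if its members have the same system of functions, and it is recursive if its members are. We put $T_I=\bigcup_{m\in T}m_I$. There are thus \textbf{four semantics}, according to whether we admit causal or generalized causal teams, and recursive or arbitrary ones. Each of the four classes is closed under subsets and interventions. Unless we say otherwise, a statement applies to each semantics, and ``team'' refers to the chosen class.

\begin{df}
Satisfaction is defined as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $T\models X=x$ iff $s(X)=x$ for all $(s,\F)\in T$.
\item $T\models\dep{\SET X}{Y}$ iff any two assignments in $T$ that agree on $\SET X$ agree on $Y$.
\item $T\models\neg\alpha$ iff $\{m\}\not\models\alpha$ for all $m\in T$.
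\item $T\models\varphi\land\psi$ iff $T\models\varphi$ and $T\models\psi$; and $T\models\varphi\vvee\psi$ iff $T\models\varphi$ or $T\models\psi$.
\item $T\models\varphi\lor\psi$ iff $T=T_1\cup T_2$ for some $T_1\models\varphi$ and $T_2\models\psi$.
\item $T\models[I]\varphi$ iff $I$ is inconsistent or $T_I\models\varphi$.
\end{itemize}
We write $\Gamma\models\psi$ if every team that satisfies $\Gamma$ satisfies $\psi$.
\end{df}

\subsection{Resolutions}

A \textbf{resolution} of $\varphi$ is obtained by replacing each $\vvee$-disjunction by one of its disjuncts, and each occurrence of an atom $\dep{\SET X}{Y}$ by a new atom $R(\SET X,Y)$, where $R\subseteq\Ran(\SET X)\times\Ran(Y)$ is the graph of a partial function. Resolutions are evaluated classically at single models. The atom $R(\SET X,Y)$ is true at $(s,\F)$ if $(s(\SET X),s(Y))\in R$, and $[I]\rho$ is true at $m$ if $I$ is inconsistent or $\rho$ is true throughout $m_I$. New atoms never occur under a negation. If $\iota=0$, we identify $R(\SET X,Y)$ with the $\CO$-formula $\bigvee_{(\SET x,y)\in R}(\SET X=\SET x\land Y=y)$.

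\begin{lm}\label{res}
$T\models\varphi$ iff some resolution of $\varphi$ is true at every member of $T$.
\end{lm}
\begin{proof}
By induction on $\varphi$. For a dependence atom, take for $R$ the set of tuples that occur in $T$. If $\rho_1\lor\rho_2$ is true throughout $T$, let $T_i$ consist of the members at which $\rho_i$ is true. The case $\neg\alpha$ uses the induction hypothesis for singletons, the case $[I]\varphi$ uses it for $T_I$, and the other cases are immediate.
\end{proof}

Hence all formulas are downward closed and hold in the empty team, and $\CO$-formulas are flat. Moreover, $T\models\alpha\supset\varphi$ iff the members of $T$ at which $\alpha$ is true form a team satisfying $\varphi$.

Call $(s,P_m)$ the \textbf{profile} of $m=(s,\F)$. By (\ref{nest}), a resolution can be evaluated from the profile alone. One starts at the pair $(\emptyset,s)$, evaluates atoms at $(I,t)$ by means of $t$, and uses, for consistent $J$, the clause
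\begin{equation}\label{prof}
(I,t)\models[J]\rho\iff(IJ,u)\models\rho\text{ for all }u\in P(IJ).
\end{equation}
This also makes sense for an abstract profile $(s,P)$, where $P$ is any map from interventions to sets of assignments. Whether $T\models\varphi$ depends only on the set of profiles of members of $T$, and only on interventions composed of equations from $\varphi$.

\section{Expressive power}\label{exp}

\subsection{Characterizing function components}

The \textbf{law} of $m=(s,\F)$ is the family $f$ of functions $f_V:\Ran(\SET W_V)\to\Ran(V)$ in which $f_V$ is $\F_V$, padded with dummy arguments, if $V$ is endogenous, and is the constant $s(V)$ otherwise. Then $s$ \textbf{solves} $f$, meaning that $s(V)=f_V(s_{-V})$ for all $V$, and
\begin{equation}\label{law}
t\in P_m(I)\iff I\subseteq t\text{ and }t(V)=f_V(t_{-V})\text{ for all }V\notin\dom I.
\end{equation}
In particular $P_m(w)$ is a singleton for $w\in\Ran(\SET W_V)$, and $[w]V=v$ is true at $m$ iff $f_V(w)=v$. So the profile and the pair $(s,f)$ determine each other.

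The \textbf{graph} of $f$ has an arrow from $X$ to $V$ if $f_V$ takes different values at two tuples that differ only at $X$. Every pair $(s,f)$ in which $s$ solves $f$ comes from a \textbf{canonical model}: make $V$ exogenous if $f_V$ is constant, and otherwise read its parents off the graph. Passing to the canonical model preserves recursivity.

A set of models is \textbf{uniform} if, for each $V$, their functions $f_V$ are all equal or all constant. Causal teams are uniform. Conversely, the canonical models of a uniform set have the same system of functions, so they form a causal team with the same profiles.

\subsection{Definable classes}

A \textbf{box} $N$ gives each $V$ a finite initial segment $N_V$ of $\Ran(V)$, with $N_V=\Ran(V)$ if the range is finite and $|N_V|\geq2$ otherwise. A formula, intervention or assignment is \textbf{over} $N$ if all its values lie in $N$. Let $t^N$ result from $t$ by replacing the values outside $N$ with a symbol $*$. The \textbf{$N$-type} of a profile $(s,P)$ consists of $s^N$ and the sets $\{t^N\mid t\in P(I)\}$ for $I$ over $N$. There are finitely many $N$-types. Let $\tp_N(T)$ be the set of those realized in $T$.

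By induction using (\ref{prof}), the truth of a $\CO$-formula over $N$ at $(I,t)$, for $I$ over $N$ or empty, depends only on $I$, $t^N$ and the $N$-type. Conversely, the condition $t^N=u$ is expressed by a conjunction $\theta_u$ of equations and negated equations. So each $N$-type $\tau$ is defined by a Boolean combination $\Delta_\tau$ of formulas $\theta_u$ and $\dia I\theta_u$.

\begin{teo}\label{expr}
Let $\K$ be a nonempty class of teams.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $\K$ is $\CO$-definable iff $\K=\{T\mid\tp_N(T)\subseteq A\}$ for some box $N$ and set $A$ of $N$-types.
\item $\K$ is $\COV$-definable iff, for some box $N$, $T\in\K$ and $\tp_N(S)\subseteq\tp_N(T)$ imply $S\in\K$.
\item If $\iota=0$, then $\COD$ and $\COV$ define the same classes. If $\iota>0$, each of them defines a class that the other does not.
\end{enumerate}
\end{teo}

For $\iota=0$ there is only one box, and a type is just a pair $(s,f)$. Teams are then equivalent, in the sense of \cite{BY20}, when they realize the same types. The conditions in (i) and (ii) become flatness and downward closure respectively, each together with closure under equivalence. So the characterizations of \cite{BY20} hold without recursivity.

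\begin{proof}
In (i) and (ii), necessity follows from Lemma \ref{res} and the remarks above. For sufficiency, use $\bigvee_{\tau\in A}\Delta_\tau$ in (i). In (ii), use the $\vvee$-disjunction of these formulas for the finitely many sets $A=\tp_N(T)$ with $T\in\K$.

(iii) Let $\iota=0$. Every $\COD$-formula is equivalent to the $\vvee$-disjunction of its finitely many resolutions. For the converse we follow \cite{YanVaa,BY20}. The formula
\[
\chi=\bigwedge_{V}\Big(\con V\land\bigwedge_{w\in\Ran(\SET W_V)}[w]\,\con V\Big)
\]
says that at most one type is realized. So, for nonempty $A$, the formula $(|A|-1)\cdot\chi\lor\bigvee_{\tau\notin A}\Delta_\tau$ holds in $S$ iff $A\nsubseteq\tp_N(S)$. A class as in (ii) is defined by the conjunction of these formulas for $A=\tp_N(T)$, $T\notin\K$.

Now let $\Ran(Y)=\mathbb N$. Let $m_y$ be the model without endogenous variables in which $Y=y$ and all other variables are $0$. All $m_y$ with $y\notin N_Y$ have the same $N$-type, so $\con Y$ is not $\COV$-definable.

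Suppose that $\varphi\in\COD$ is equivalent to $Y=0\vvee Y\neq0$. Take resolutions $\rho_0$ true at $m_0$ and $\rho$ true at all $m_y$ with $y>0$. Consider an occurrence of $\dep{\SET X}{Z}$, not under an inconsistent antecedent, resolved by $R_0$ and $R$ respectively. At $m_y$ it is evaluated on a single tuple $a_y\in\Ran(\SET X)\times\Ran(Z)$. Put $R'=(\{a_0\}\cap R_0)\cup(\{a_y\}\cap R)$. This can fail to be a partial function only if $a_y\in R$, $Z=Y\notin\SET X$, and $Y$ has not been intervened on. In that case the $\SET X$-part of $a_y$ does not depend on $y$, so $a_y\in R$ for at most one $y$. Choose $y>0$ outside these finitely many exceptions. As new atoms occur positively, the relations $R'$ give a resolution true at both $m_0$ and $m_y$. So $\{m_0,m_y\}\models\varphi$, a contradiction.
\end{proof}

\section{Deduction systems}\label{ded}

\subsection{The rules}

The \textbf{instances} of $\psi_1\vvee\psi_2$ are $\psi_1$ and $\psi_2$. When $\iota=0$, the instances of $\dep{\SET X}{Y}$ are its resolutions. We write $\varphi(\theta)$ to single out one occurrence of $\theta$ that is not under a negation. A \textbf{case rule} with cases $\gamma_1,\dots,\gamma_k$ infers $\chi$ from a derivation of $\chi$ from each $\gamma_i$, and discharges the $\gamma_i$. An \textbf{arrow formula} from $X$ to $V$ has the form $[w]V=v\land\neg[w']V=v$, where $w,w'\in\Ran(\SET W_V)$ differ only at $X$.

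\begin{df}\label{sys}
The system for arbitrary generalized causal teams has the following rules.
\begin{itemize}
\item The classical natural deduction rules for $\land,\lor,\neg$, with $\lor$-elimination and reductio restricted to conclusions in $\CO$, and the rule from $X=x$ to $X\neq x'$ for $x\neq x'$.
\item Rules for $\cf$. In \ru{Mon} and \ru{Eff} the antecedent may be inconsistent.

\ru{Mon}: from $[I]\alpha_1,\dots,[I]\alpha_k$ ($k\geq0$) and a derivation of $\beta$ with no open assumptions other than $\alpha_1,\dots,\alpha_k$, infer $[I]\beta$ and discharge those assumptions.
\[
\frac{}{[I]X=x}\ \ru{Eff}\quad(X=x\text{ in }I)\qquad
\frac{[IJ]\alpha}{[I][J]\alpha}\ \ru{Exp}\qquad
\frac{\neg[IJ]\alpha}{[I]\neg[J]\alpha}\ \ru{Exp}
\]
\item Rules for laws, where $t$ is an assignment, $w\in\Ran(\SET W_V)$ and $I\subseteq t$:
\[
\frac{}{\neg[w]\bot}\ \ru{Sol}\qquad
\frac{t}{[t_{-V}]V=t(V)}\ \ru{Law}\qquad
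\frac{[t_{-V}]V=t(V)\ \text{ for all }V\notin\dom I}{\dia It}\ \ru{Ex}
\]
\item Rules for values, whose premises must be derived without open assumptions:
\[
\frac{(V=v\supset\alpha)\vvee\chi\ \text{ for all }v\in A}{\alpha\vvee\chi}\ \ru{Val}_1\qquad
\frac{(\beta\lor[I](V=v\supset\alpha))\vvee\chi\ \text{ for all }v\in A}{(\beta\lor[I]\alpha)\vvee\chi}\ \ru{Val}_2
\]
Here $A\subseteq\Ran(V)$ is finite. It is either all of $\Ran(V)$, or contains every value of $V$ in the conclusion and at least one more. The part ``$\vvee\chi$'' may be absent, as it always is in $\CO$ and $\COD$.
\item Rules for a $\vvee$-disjunction or dependence atom $\theta$. \ru{ResI}: from $\varphi(\theta')$, with $\theta'$ an instance of $\theta$, infer $\varphi(\theta)$. \ru{ResE}: from $\varphi(\theta)$ and a derivation of $\chi$ from $\varphi(\theta')$ for each instance $\theta'$, infer $\chi$ and discharge the formulas $\varphi(\theta')$.
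\end{itemize}
For recursive teams we add the axiom
\begin{itemize}
\item \ru{Rec}: $\neg(\delta_1\land\dots\land\delta_k)$, where $V_1,\dots,V_k$ are distinct, $V_0=V_k$, and $\delta_i$ is an arrow formula from $V_{i-1}$ to $V_i$.
\end{itemize}
For causal teams we add, for all $w,w',w''\in\Ran(\SET W_V)$ and $v,v'\in\Ran(V)$,
\begin{itemize}
\item \ru{Unf}: the case rule with cases $[w']V=v'\supset[w'']V=v'$, \ $[w]V=v$, \ $\neg[w]V=v$.
\end{itemize}
\end{df}

The rules for laws are variants of axioms in \cite{Hal}, and \ru{Exp} adapts the treatment of nesting in \cite{Bri}. The rules \ru{ResI} and \ru{ResE} are modelled on those of \cite{YanVaa}.

\begin{teo}[Completeness]\label{compl}
Let the language be $\CO$ or $\COV$, or let it be $\COD$ and $\iota=0$. For finite $\Gamma$ we have $\Gamma\vdash\psi\iff\Gamma\models\psi$. If $\iota=0$, this holds for all $\Gamma$.
\end{teo}

If $\Ran(Y)=\mathbb N$, then $\{Y\neq y\mid y\in\mathbb N\}$ entails $\bot$ while no finite subset does. So the restriction to finite $\Gamma$ is necessary when $\iota>0$.

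\subsection{Saturated sets}

A maximal consistent set $\Sigma$ of $\CO$-formulas is \textbf{saturated} if, for every variable $V$,
\begin{enumerate}[(a)]\setlength{\itemsep}{0pt}
\item $\Sigma$ contains some equation $V=v$;
\item whenever $\neg[I]\alpha\in\Sigma$, there is $v$ with $\neg[I](V=v\supset\alpha)\in\Sigma$.
\end{enumerate}
Its profile $(s,P)$ is defined by $s\in\Sigma$ and $P(I)=\{t\mid\dia It\in\Sigma\}$.

\begin{lm}\label{truth}
A $\CO$-formula belongs to a saturated set $\Sigma$ iff it is true in the profile of $\Sigma$.
\end{lm}
\begin{proof}
We prove the following by induction on $\alpha$, for all interventions $I$ at once.
\begin{itemize}
\item[$(*)$] For $t\in P(I)$, the set $\Sigma$ contains $[I](t\supset\alpha)$ if $(I,t)\models\alpha$, and $[I](t\supset\neg\alpha)$ otherwise.
\item[$(**)$] $[I]\alpha\in\Sigma$ iff $(I,t)\models\alpha$ for all $t\in P(I)$.
\end{itemize}
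First, $(*)$ implies $(**)$. Suppose $t\in P(I)$ and $(I,t)\not\models\alpha$. If $[I]\alpha\in\Sigma$, then $(*)$ and \ru{Mon} give $[I]\neg t\in\Sigma$, contrary to $\dia It\in\Sigma$. Conversely, suppose $\neg[I]\alpha\in\Sigma$. Applying (b) to each variable in turn, and using \ru{Mon}, we find $t$ with $\neg[I](t\supset\alpha)\in\Sigma$. Then $t\in P(I)$ by \ru{Mon}, and $(I,t)\not\models\alpha$ by $(*)$.

For equations and Boolean combinations, $(*)$ follows from \ru{Mon} and classical reasoning. Let $\alpha=[J]\beta$. If $J$ is inconsistent, then $\vdash\alpha$ by \ru{Eff} and \ru{Mon}, and $(*)$ follows. Otherwise, by (\ref{prof}) and $(**)$ for $\beta$, we have $(I,t)\models\alpha$ iff $[IJ]\beta\in\Sigma$. So \ru{Exp} puts $[I]\alpha$ or $[I]\neg\alpha$ into $\Sigma$, as required.

The lemma now follows by induction on $\alpha$, using $(**)$ for counterfactuals.
\end{proof}

\begin{lm}\label{model}
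The profile of a saturated set is the profile of a model, which can be taken recursive if the system contains \ru{Rec}.
\end{lm}
\begin{proof}
By \ru{Eff}, $t\in P(I)$ implies $I\subseteq t$. We claim that it also implies $[t_{-V}]V=t(V)\in\Sigma$ for each $V\notin\dom I$. Otherwise, since $I\,t_{-V}=t_{-V}$, \ru{Exp} gives $[I]\neg[t_{-V}]V=t(V)\in\Sigma$. Then \ru{Law} and \ru{Mon} give $[I]\neg t\in\Sigma$, a contradiction.

Let $w\in\Ran(\SET W_V)$. By \ru{Sol} and Lemma \ref{truth} there is $t\in P(w)$. By the claim and Lemma \ref{truth}, $P(w)=\{t\}$. Put $f_V(w)=t(V)$, so that $[w]V=v\in\Sigma$ iff $v=f_V(w)$. The claim and \ru{Ex} show that $P$ satisfies (\ref{law}). By \ru{Law}, $s$ solves $f$. If \ru{Rec} is present, the graph of $f$ is acyclic. Take the canonical model of $(s,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
\emph{Soundness.} \ru{Mon} is sound because each class of teams is closed under interventions. \ru{Exp} is sound by (\ref{nest}), the rules for laws by (\ref{law}), and \ru{ResI} and \ru{ResE} by Lemma \ref{res}. A causal team satisfies the first case of \ru{Unf} if $V$ is exogenous, and one of the other two if $V$ is endogenous.

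In the rules for values the premises are valid. Permuting $\Ran(V)$ preserves validity, so by the condition on $A$ the premise is valid for every $v\in\Ran(V)$. A team that does not satisfy $\chi$ then satisfies the left disjuncts for all $v$, and hence, by flatness, the left disjunct of the conclusion. The other rules are clearly sound.

\emph{Completeness for $\CO$ and $\COV$.} Let $\Gamma\nvdash\psi$ with $\Gamma$ finite. By \ru{ResE}, some resolution $\alpha$ of $\bigwedge\Gamma$ has $\alpha\nvdash\psi$. Let $\beta_1,\dots,\beta_r$ be the resolutions of $\psi$; each derives $\psi$ by \ru{ResI}. For a finite set $\Sigma$ write $\overline\Sigma=\neg\bigwedge\Sigma$. Call a tuple $(\Sigma_1,\dots,\Sigma_r)$ of finite sets of $\CO$-formulas \emph{open} if
\[
\nvdash\overline{\Sigma}_1\vvee\dots\vvee\overline{\Sigma}_r.
\]
The tuple with $\Sigma_i=\{\alpha,\neg\beta_i\}$ is open, since $\alpha,\overline\Sigma_i\vdash\beta_i\vdash\psi$. Given an open tuple and an index $i$, let $\chi$ be the $\vvee$-disjunction of the $\overline\Sigma_j$ with $j\neq i$, absent if $r=1$. Each of the following extensions of $\Sigma_i$ can be made while keeping the tuple open.
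\begin{enumerate}[(1)]\setlength{\itemsep}{0pt}
\item Given $\gamma$, add $\gamma$ or $\neg\gamma$. If both choices fail, two uses of \ru{ResE} and classical reasoning give $\vdash\overline\Sigma_i\vvee\chi$.
\item Given $V$, add some $V=v$. If all choices fail, then $\vdash(V=v\supset\overline\Sigma_i)\vvee\chi$ for all $v$, and $\ru{Val}_1$ gives $\vdash\overline\Sigma_i\vvee\chi$.
\item Given $V$ and $\neg[I]\gamma\in\Sigma_i$, add some $\neg[I](V=v\supset\gamma)$. If all choices fail, $\ru{Val}_2$ gives $\vdash(\overline\Sigma_i\lor[I]\gamma)\vvee\chi$, and the left disjunct derives $\overline\Sigma_i$.
\end{enumerate}
There are countably many such tasks. Carrying them all out yields $r$ saturated sets, and Lemma \ref{model} gives models $m_1,\dots,m_r$ with $\alpha\land\neg\beta_i$ true at $m_i$. By Lemma \ref{res}, $T=\{m_1,\dots,m_r\}$ satisfies $\Gamma$ but not $\psi$.

For causal teams it remains to see that $T$ is uniform. Suppose not. Then, for some $V$, one member has a nonconstant $f_V$, and two members disagree on some $f_V(w)$. So there is an instance of \ru{Unf} each of whose cases is false at some $m_i$. At a finite stage of the construction the negation of each case lies in some $\Sigma_i$. By \ru{Unf}, the tuple at that stage is not open, a contradiction.

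\emph{Completeness for $\COD$.} Here $\iota=0$. Obtain $\alpha$ and $\beta_1,\dots,\beta_r$ as before. If \ru{Unf} is present, conjoin to $\alpha$ one case from each of its finitely many instances, keeping $\alpha\nvdash\psi$. Since $\alpha\nvdash\beta_i$, the construction above, applied to the one-element tuple $(\{\alpha,\neg\beta_i\})$, gives a model $m_i$ of $\alpha\land\neg\beta_i$. Again $T=\{m_1,\dots,m_r\}$ satisfies $\Gamma$ but not $\psi$. If \ru{Unf} is present, $T$ satisfies a case of each instance and is therefore uniform.

Finally, if $\iota=0$ there are finitely many formulas up to equivalence, so every $\Gamma$ is equivalent to a finite subset.
\end{proof}

When $\iota=0$, any condition on laws is expressed by a disjunction $\delta$ of formulas $\Delta_\tau$. Admitting $\delta$ as an extra premise therefore axiomatizes the teams whose members meet the condition. This covers the Lewisian systems of \cite{Zha}, which are also left open in \cite{BY20}.

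\section{Decidability}\label{dec}

\subsection{Finite countermodels}

A box $N$ determines a finite signature $\sigma_N$ with ranges $N_V$. Consequence over $\sigma_N$ is decidable, uniformly in $N$, since there are finitely many teams.

\begin{teo}\label{fmp}
Let $\varphi,\psi$ be formulas of $\COD$ or $\COV$ over a box $N$. Then $\varphi\models\psi$ over $\sigma$ iff $\varphi\models\psi$ over $\sigma_M$ for every box $M\supseteq N$. Consequently, consequence in $\COD$ is $\Pi^0_1$, and consequence in $\COV$ is decidable.
\end{teo}

Fix $N$. Call a box $M\supseteq N$ \textbf{adequate} for $m=(s,\F)$ if $s$ is over $M$ and, for all $I$ over $N$ and $t\in P_m(I)$, some $u\in P_m(I)$ over $M$ has $u^N=t^N$. All sufficiently large boxes are adequate for $m$. The \textbf{$M$-part} of $m$ is the profile obtained by keeping in each $P_m(I)$, for $I$ over $N$, only the assignments over $M$. If $M$ is adequate, it has the same $N$-type as $m$.

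The difficulty is that truncating the functions of a cyclic system may create solutions. The next lemma prevents this.

\begin{lm}\label{cut}
For every box $M\supseteq N$ there are a box $M'\supseteq M$ and a map $\F\mapsto\F'$ to systems over $\sigma_{M'}$ with the following property. If $m=(s,\F)$ is canonical and $M$ is adequate for $m$, then $(s,\F')$ is a model whose profile, on interventions over $N$, is the $M$-part of $m$. If $\F$ is recursive, so is $\F'$.
\end{lm}
\begin{proof}
Obtain $M'$ by adding a new value $*_{V,w}$ of $V$ for every $V$ with infinite range and every $w\in\Ran(\SET W_V)$ over $M$. Call the values in $M$ old. The system $\F'$ has the same endogenous variables as $\F$.

If $\F$ is recursive, keep the parents. Let $\F'_V$ agree with $\F_V$ when the arguments and the value are old, and be $0$ elsewhere. The unique outcome of each $I$ over $N$ is over $M$ by adequacy, so it is unchanged.

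Otherwise give each endogenous $Z$ the parents $\SET W_Z$. Since $m$ is canonical, $f_Z$ is not constant, so $|M_Z|\geq2$. Define $\F'_Z(u)$ as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $u$ is over $M$, it is $f_Z(u)$ when this value is old, and $*_{Z,u}$ otherwise.
\item If not, choose a new value $*_{V,w}$ in $u$, and let it be an old value different from $w(Z)$.
\end{itemize}
An assignment over $M$ satisfies a new equation iff it satisfies the old one. So it suffices to show that no outcome $t$ of an intervention $I$ over $N$ on $(s,\F')$ has a new value.

Suppose that $t(V)$ is new. Then $V$ is endogenous and not in $\dom I$. By the equation for $V$, the tuple $w=t_{-V}$ is over $M$, $t(V)=*_{V,w}$, and $f_V(w)$ is not old. If another endogenous $Z$ lies outside $\dom I$, then $\F'_Z(t_{-Z})\neq w(Z)=t(Z)$, which is impossible. If there is no such $Z$, then the only member of $P_m(I)$ extends $w$ by $f_V(w)$. It is over $M$ by adequacy, again a contradiction.
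\end{proof}

\begin{proof}[Proof of Theorem \ref{fmp}]
A countermodel over $\sigma_M$ becomes one over $\sigma$ if we precompose its functions with a retraction of the ranges onto $M$. This changes neither the parents nor the outcomes of interventions over $M$.

Conversely, let $T$ be a team of canonical models with $T\models\varphi$ and $T\not\models\psi$. A resolution over $N$ that is true at $m$ is true in every adequate $M$-part, since its $\CO$-subformulas keep their truth values and the remaining counterfactuals are universal. So one resolution of $\varphi$ is true in all adequate parts of members of $T$.

Each resolution $\rho$ of $\psi$ is false at some $m_\rho\in T$. Unravelling (\ref{prof}), its falsity is witnessed by finitely many pairs $(I,t)$ at which a new atom or a $\CO$-subformula is false. Choose an adequate box $M_\rho$ containing all assignments used. Then $\rho$ is false in the $M$-part of $m_\rho$ for all $M\supseteq M_\rho$. So is every resolution obtained from $\rho$ by changing its relations only outside $M_\rho$.

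The graphs of partial functions form a closed subset of the product space $2^{\Ran(\SET X)\times\Ran(Y)}$. Hence the resolutions of $\psi$ form a compact space, and we have just covered it with open sets. A finite subcover gives $m_1,\dots,m_r\in T$ and one box $M$, adequate for all of them, such that every resolution of $\psi$ is false in the $M$-part of some $m_i$. Lemma \ref{cut} turns the $m_i$ into a countermodel over $\sigma_{M'}$ of the required kind.

Thus consequence is $\Pi^0_1$. For $\COV$ it is also recursively enumerable, by Theorem \ref{compl}.
\end{proof}

\subsection{One infinite range}

\begin{teo}\label{one}
If $\iota=1$, consequence in $\COD$ is decidable. From $\varphi,\psi$ one can compute a box $N$ such that $\varphi\models\psi$ over $\sigma$ iff $\varphi\vdash\psi$ in the system for $\sigma_N$.
\end{teo}
\begin{proof}
Let $Y$ have infinite range. We may replace trivial atoms $\dep{\SET X}{Z}$, with $Z\in\SET X$, by $\neg\bot$. By Lemma \ref{res}, $\varphi\models\psi$ over causal teams iff
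\[
\forall\F\ \forall\rho\ \exists\rho'\ \forall s\ \big(\text{if $(s,\F)$ is a model of $\rho$, then it is a model of }\rho'\big),
\]
where $\rho$ and $\rho'$ range over the resolutions of $\varphi$ and $\psi$. For generalized causal teams, move $\forall\F$ after $\exists\rho'$. For the recursive semantics, restrict $\F$ to the finitely many acyclic parent graphs.

Since $Y$ is not its own parent, $\F_Y$ is a finite tuple of elements of $\Ran(Y)$. Every other $\F_Z$, and every relation in a resolution, is coded by a finite tuple of subsets of $\Ran(Y)$. An assignment is an element of $\Ran(Y)$ together with finite data. By (\ref{prof}) and (\ref{law}), the displayed condition is therefore a computable sentence of monadic second-order logic about the pure set $\Ran(Y)$, with constants for the values of $Y$ in $\varphi,\psi$. The same sentence expresses consequence when $\Ran(Y)$ is replaced by any finite set containing these values.

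By the classical quantifier elimination for this logic \cite{Beh}, from such a sentence one can compute $n$ such that its truth value is the same in all finite or infinite sets with at least $n$ elements in which the constants are distinct. Take $N_Y$ containing the constants and of size at least $n$, and apply Theorem \ref{compl} to $\sigma_N$.
\end{proof}

\section{Two infinite ranges}\label{und}

\begin{teo}\label{hard}
If $\iota\geq2$, consequence in $\COD$ is $\Pi^0_1$-complete. Hardness holds already for one premise and one conclusion that contain no counterfactuals, only two variables $X,Y$, and no dependence atoms other than $\dep XY$ and $\dep YX$. Hence no deduction system with a recursively enumerable set of finite derivations is sound and complete for $\COD$.
\end{teo}

We use the following standard form of the domino problem (see e.g.\ \cite{vEB}), in which rows of tiles code the configurations of a halting computation. Given a finite set $\Theta$ of Wang tiles and a colour called white, it is $\Sigma^0_1$-complete to decide whether $\Theta$ tiles some rectangle with an entirely white boundary. Such rectangles can be placed side by side, so if there is one, there are arbitrarily large ones.

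\subsection{From tilings to graphs}

A \textbf{sort} consists of a tile, a set of its white sides designated as \textbf{borders}, and a \textbf{position} in $\mathbb Z_3^2$. A sort $\tau'$ is a \textbf{west match} for $\tau$ if:
\begin{itemize}\setlength{\itemsep}{0pt}
\item the position of $\tau'$ is that of $\tau$ minus $(1,0)$;
\item the east side of $\tau'$ and the west side of $\tau$ have the same colour, and neither is a border;
\item $\tau$ and $\tau'$ agree on having a north border, and on having a south border.
\end{itemize}
\textbf{South matches} are defined symmetrically.

We consider graphs whose vertices have sorts, and homomorphisms that preserve sorts. A graph is \textbf{tidy} if no vertex has two neighbours with the same position. In a tidy graph, let $\we(v)$ be the neighbour of $v$ whose sort is a west match for that of $v$, if there is one, and define $\so(v)$ likewise for south matches. By tidiness, $\we$ and $\so$ are partial injections.

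A tiled rectangle with white boundary and at least two cells gives a \textbf{grid}. Its vertices are the cells, with the obvious adjacency. The borders are the sides on the boundary, and the positions are the coordinates modulo $3$. A grid is tidy and bipartite, with degrees between $1$ and $4$.

The \textbf{good} vertices of a tidy graph form the least set containing each $v$ such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $v$ has a west border, or $\we(v)$ is defined and good;
\item $v$ has a south border, or $\so(v)$ is defined and good;
\item $v$ has a west or a south border, or $\so(\we(v))=\we(\so(v))$.
\end{itemize}
A vertex is \textbf{final} if it has both a north and an east border.

\begin{lm}\label{rect}
If a tidy graph has a good final vertex, then $\Theta$ tiles a rectangle with white boundary.
\end{lm}
\begin{proof}
Let $v$ be good and final. By induction on the generation of good vertices, there are $p,q$ such that $\we^p(v)$ has a west border and $\so^q(v)$ has a south border. Put $u_{0,j}=\so^j(v)$ and $u_{i+1,j}=\we(u_{i,j})$. We show by induction on $i\leq p$ that $u_{i,0},\dots,u_{i,q}$ are defined and good, that $u_{i,j+1}=\so(u_{i,j})$ for $j<q$, and that only $u_{i,q}$ has a south border.

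This holds for $i=0$. If $i<p$, then $u_{i,0}=\we^i(v)$ has no west border. Since $\so$ preserves this property, no $u_{i,j}$ has one. So all $u_{i+1,j}$ are defined and good. The map $\we$ preserves the presence and absence of a south border, and the third clause of goodness gives $\so(u_{i+1,j})=u_{i+1,j+1}$ for $j<q$.

The tiles of the $u_{i,j}$ thus fit together. The four sides of the rectangle consist of borders, by the last condition on matches.
\end{proof}

We now express the absence of good final vertices by a homomorphism. The idea of detecting local patterns through an auxiliary colouring of a graph of bounded degree goes back to H\"aggkvist and Hell \cite{HagHel}.

\begin{lm}\label{hom}
From $\Theta$ one can compute a finite graph $Q$ such that every tidy graph without a good final vertex maps homomorphically to $Q$, while no grid does.
\end{lm}
\begin{proof}
A vertex of $Q$ is a sort together with numbers $g,g_\we,g_\so\in\{0,1\}$ and $c,c_\we,c_\so,c_{\so\we},c_{\we\so}\in\{0,1,2\}$, subject to two conditions.
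\begin{enumerate}[(1)]\setlength{\itemsep}{0pt}
\item Suppose that the sort has a west border or $g_\we=1$; that it has a south border or $g_\so=1$; and that it has one of these borders or $c_{\so\we}=c_{\we\so}$. Then $g=1$.
\item If the sort is final, then $g=0$.
\end{enumerate}
Two vertices are adjacent if, whichever of them is called $k$ and whichever $k'$, the following hold, with primes marking the numbers of $k'$.
\begin{enumerate}[(1)]\setcounter{enumi}{2}\setlength{\itemsep}{0pt}
\item If the sort of $k'$ is a west match for that of $k$, then $(g_\we,c_\we,c_{\so\we})=(g',c',c'_\so)$.
\item If it is a south match, then $(g_\so,c_\so,c_{\we\so})=(g',c',c'_\we)$.
\end{enumerate}

Suppose that a grid maps to $Q$. At a cell with neither a west nor a south border, (3) and (4) show that $c_{\so\we}$ and $c_{\we\so}$ both equal the number $c$ of the cell to its south-west. By induction from the south-west corner, (1) gives $g=1$ at all cells. This contradicts (2).

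Now take a tidy graph without a good final vertex. Form an auxiliary graph by joining $\so(\we(v))$ to $\we(\so(v))$ whenever both are defined and they differ. By injectivity its degrees are at most $2$, so it has a proper colouring with colours $0,1,2$. Map $v$ to its sort together with the following numbers: $g,g_\we,g_\so$ record whether $v,\we(v),\so(v)$ are good, and $c,c_\we,c_\so,c_{\so\we},c_{\we\so}$ are the colours of $v,\we(v),\so(v),\so(\we(v)),\we(\so(v))$. Use $0$ for undefined vertices.

Conditions (2)--(4) are immediate. Under the hypothesis of (1), if $v$ has neither border, then $\we(v)$ is good and has no south border, so $\so(\we(v))$ is defined. Likewise $\we(\so(v))$ is defined. The two have the same colour and so coincide. Hence the hypothesis of (1) always makes $v$ good.
\end{proof}

\subsection{From graphs to teams}

Let $\Ran(X)=\Ran(Y)=\mathbb N$. By Lemma \ref{res}, a counterfactual-free formula in $X,Y$ sees only the set of pairs $(s(X),s(Y))$ in a team. Every set of pairs arises from a causal team without endogenous variables. So we may work with sets $T\subseteq\mathbb N^2$, and the choice of semantics is irrelevant. Put $d_L=\dep XY$ and $d_R=\dep YX$. Then $k\cdot d_L$ says that each $x$ is paired with at most $k$ values $y$.

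The \textbf{colours} are the ordered pairs $(k,l)$ of adjacent vertices of $Q$, together with $16$ \emph{left spare} and $16$ \emph{right spare} colours. A \textbf{left marker} $a$ consists of a sort $\tau$ and a set $B_a$ of colours of one of three kinds:
\begin{enumerate}[(a)]\setlength{\itemsep}{0pt}
\item $\{(k,l)\}$, where $k$ does not have sort $\tau$;
\item $\{(k,l),(k',l')\}$, where $k\neq k'$;
\item $\{e\}$, where $e$ is a left spare colour.
\end{enumerate}
\textbf{Right markers} are defined symmetrically, using second coordinates and right spare colours. Reserve a distinct number $n_a$ for each marker $a$.

A set $T$ describes a bipartite graph with markers. Its left and right vertices are the unreserved values of $X$ and of $Y$, taken as disjoint sets. Its edges are the pairs in $T$ with both coordinates unreserved. A left vertex $x$ \textbf{carries} the left marker $a$ if $(x,n_a)\in T$, and a right vertex $y$ carries the right marker $a$ if $(n_a,y)\in T$. Let $\varepsilon$ and $\mu_a$ be the Boolean combinations of equations which say that a pair is an edge, or records that a vertex carries $a$. Let $d_a$ be $d_L$ for left markers and $d_R$ for right markers.

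The conclusion is $\psi=\bigvee_e\psi_e$, where $e$ ranges over the colours and
\[
\psi_e=\big(\varepsilon\supset(d_L\land d_R)\big)\land\bigwedge_{a:\,e\in B_a}\big((\varepsilon\lor\mu_a)\supset d_a\big)\land\bigwedge_{a:\,e\notin B_a}\neg\mu_a.
\]

\begin{lm}\label{col}
$T\models\psi$ iff there is a proper edge colouring in which no vertex that carries a marker $a$ sees all the colours of $B_a$ on its edges.
\end{lm}
\begin{proof}
By downward closure, $T\models\psi$ iff $T$ can be partitioned into sets $T_e\models\psi_e$. The first conjunct of $\psi_e$ says that the edges in $T_e$ form a matching. Given this, the others say that a pair recording $a$ at a vertex can lie in $T_e$ only if $e\in B_a$ and no edge at that vertex lies in $T_e$. No other condition is imposed.
\end{proof}

The premise $\varphi$ is the conjunction of the following formulas.
\begin{enumerate}[(P1)]\setlength{\itemsep}{0pt}
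\item $\varepsilon\supset(4\cdot d_L\land4\cdot d_R)$.
\item $(\mu_a\lor\mu_{a'})\supset d_a$, for markers $a,a'$ of the same side and different sorts.
\item $\big(\varepsilon\lor\bigvee_{a\in E}\mu_a\big)\supset\big((\varepsilon\land d_L)\lor4\cdot d_R\big)$, for each nonempty set $E$ of right markers whose sorts have a common position and which has at most four markers of each sort; and the same with left and right exchanged.
\end{enumerate}
Here (P1) says that all degrees are at most $4$, and (P2) says that the markers carried by a vertex have a single sort.

No formula can require markers to be present, because of downward closure. We therefore separate the vertices that carry many markers from the rest. Call a vertex \textbf{heavy} if it carries at least $10$ markers of kind (c), and \textbf{light} otherwise. Under (P2), we give each heavy vertex the sort of its markers. The heavy vertices induce the \textbf{heavy subgraph}.

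\begin{lm}\label{tidy}
If $T\models\varphi$, then the heavy subgraph is tidy.
\end{lm}
\begin{proof}
By symmetry, suppose that a left vertex $x$ has two heavy neighbours $y,y'$ with the same position. If they have the same sort, they share at least $10+10-16=4$ markers; let $E$ consist of four of these. Otherwise let $E$ consist of four markers carried by $y$ and four carried by $y'$. Consider a splitting that witnesses (P3) for $E$. The pairs recording markers lie in the second part, so it already contains four pairs with second coordinate $y$, and four with $y'$. Hence both $(x,y)$ and $(x,y')$ lie in the first part, contradicting $d_L$.
\end{proof}

\begin{lm}\label{yes}
If $T$ satisfies (P1) and (P2), and its heavy subgraph is tidy and has no good final vertex, then $T\models\psi$.
\end{lm}
\begin{proof}
Let $h$ map the heavy subgraph to $Q$, by Lemma \ref{hom}. Give each edge $(x,y)$ between heavy vertices the colour $(h(x),h(y))$. This is proper, since distinct heavy neighbours of a vertex have distinct positions.

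Colour the other edges one at a time. If the left endpoint is light, use a left spare colour $e$ such that this endpoint carries no marker with $B_a=\{e\}$. Otherwise the right endpoint is light, and we use a right spare colour in the same way. At least $16-9=7$ colours are available and each edge meets at most $6$ others, so the colouring can be kept proper.

Markers of kinds (a) and (b) are respected at heavy vertices by the choice of $h$, and at light vertices because these see only spare colours. Markers of kind (c) are respected at light vertices by construction, and at heavy vertices because these see no spare colour of their own side. Apply Lemma \ref{col}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
The upper bound is Theorem \ref{fmp}. For hardness we show that $\varphi\models\psi$ iff $\Theta$ tiles no rectangle with white boundary. If there is no such rectangle, then $\varphi\models\psi$ by Lemmas \ref{rect}, \ref{tidy} and \ref{yes}.

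Otherwise take a grid, and let $T$ describe it with each vertex carrying all markers of its side and sort. Clearly $T$ satisfies (P1) and (P2). For (P3), let $p$ be the position common to $E$. Put the edges whose right endpoint has position $p$ into the first part, and all other relevant pairs into the second. The first part satisfies $d_L$ by tidiness. In the second part, a right vertex of position $p$ occurs in at most four pairs recording markers and in no edge. Any other right vertex occurs only in its edges, of which there are at most four. The mirror images are symmetric, so $T\models\varphi$.

Suppose that $T\models\psi$, and take a colouring as in Lemma \ref{col}. The markers of kind (c) exclude all spare colours. By those of kinds (a) and (b), the colours at a left vertex have a common first coordinate, which has the sort of that vertex. The same holds for right vertices and second coordinates. These coordinates define a homomorphism from the grid to $Q$, contrary to Lemma \ref{hom}. So $T\not\models\psi$.
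\end{proof}

\subsection{An application to dependence logic}

A formula of first-order dependence logic is \textbf{$k$-coherent} if a team satisfies it whenever all subteams of size at most $k$ do. It is \textbf{coherent} if it is $k$-coherent for some $k$ \cite{Kon}. For quantifier-free formulas, $k$-coherence is shown to be $\Pi^0_1$ in \cite{Coh}.

\begin{coro}
For quantifier-free formulas of dependence logic over the empty vocabulary, coherence is undecidable, and so is $k$-coherence for each fixed $k\geq5$.
\end{coro}
\begin{proof}
Replace the reserved numbers by fresh variables, and take further variables $X_p,Y_p$ for each position $p$. Let $\varphi'$ be the conjunction of the following:
\begin{itemize}\setlength{\itemsep}{0pt}
\item constancy atoms and pairwise inequalities for the reserved variables, (P1) and (P2);
\item for each $p$, the formulas $\dep Y{Y_p}$ and $(\varepsilon\land Y=Y_p)\supset d_L$, and $\mu_a\supset Y=Y_p$ for all right markers $a$ whose sort has position $p$; and their mirror images.
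\end{itemize}
Each conjunct is $5$-coherent, hence so is $\varphi'$. In a team satisfying $\varphi'$, the equation $Y=Y_p$ holds wherever $Y$ is a heavy vertex of position $p$, and likewise on the left. So the heavy subgraph is tidy. Lemmas \ref{rect}--\ref{col} and \ref{yes} hold over any domain. If there is no rectangle, then $\varphi'\land\psi$ is therefore equivalent to $\varphi'$, and is $5$-coherent.

Otherwise, given $k$, take a grid with more than $k$ edges, with markers as in the previous proof. Put $Y_p=Y$ if $Y$ is a vertex of position $p$, and $Y_p=Y+1$ otherwise, and define $X_p$ likewise. This team satisfies $\varphi'$ but not $\psi$. A subteam of size at most $k$ misses an edge. The only final vertex of the grid can be good in a subgraph only if all edges are present, so the subteam satisfies $\psi$ by Lemma \ref{yes}. Thus $\varphi'\land\psi$ is not $k$-coherent for any $k$.
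\end{proof}

\section{Infinitely many variables}\label{inf}

Let $\Dom$ now be countably infinite, with computably given ranges of size at least two. Parent sets may be infinite, and a system is recursive if its parent graph is well-founded. Formulas and interventions remain finite, and Section \ref{syn} applies unchanged.

Let $\SET D\subseteq\Dom$ be finite, with at least two elements. The \textbf{$\SET D$-profile} of a model is obtained by restricting all assignments in its profile to $\SET D$, and keeping only interventions on $\SET D$. Formulas with variables in $\SET D$ see only $\SET D$-profiles. Call a profile $(s,P)$ on $\SET D$ \textbf{admissible} if $t\in P(I)$ implies $I\subseteq t$; $I\subseteq s$ implies $s\in P(I)$; and $t\in P(I)$ and $I\subseteq J\subseteq t$ imply $t\in P(J)$.

\begin{lm}\label{hidden}
A set $A$ of profiles on $\SET D$ is the set of $\SET D$-profiles of
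\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item a causal team, or equally a generalized causal team, iff its members are admissible;
\item a recursive generalized causal team iff its members are profiles of recursive models on $\SET D$;
\item a recursive causal team iff, in addition, the union of the graphs of their laws is acyclic.
\end{enumerate}
\end{lm}
\begin{proof}
Split $\Dom\setminus\SET D$ into three infinite blocks $U,H,H'$. Each has continuum many tuples of values, so we may treat the blocks as three variables with a common range of that size. We may assume $A\neq\emptyset$. Let the values of $U$ code the members of $A$, through a surjection.

(i) The $\SET D$-profile of any model is clearly admissible. Conversely, call $(I_0,t)$ a \emph{state} of $(s,P)$ if $t\in P(I_0)$ or $(I_0,t)=(\emptyset,s)$. Let the values of $H$ code all pairs $(I_0,t)$ of a partial and a total assignment on $\SET D$. Make $U$ exogenous, and use the following equations.
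\begin{itemize}\setlength{\itemsep}{0pt}
\item $H'$ copies $H$.
\item If $H$ codes $(I_0,t)$, then $V\in\SET D$ takes the value $t(V)$ if $V\notin\dom I_0$, and a different value otherwise.
\item $H$ copies $H'$ if $H'$ codes a state $(I_0,t)$ of the profile coded by $U$, and $\SET D$ has the values $t$. Otherwise $H$ takes a value different from $H'$.
\end{itemize}
When $U$ codes $(s,P)$, the outcomes of $I$ restrict to exactly those $t$ for which some state $(I_0,t)$ has $I_0\subseteq I\subseteq t$. By admissibility these form $P(I)$. The state $(\emptyset,s)$ supplies the actual assignment.

(ii), (iii) In a recursive model, let $f_V(w)$ be the value of $V$ after the intervention $w$ on $\SET D\setminus\{V\}$. It depends only on ancestors of $V$, so the graph of $f$ lies within the ancestor relation of the system. By admissibility, $s$ solves $f$, and the unique outcome of each $I$ satisfies the right-hand side of (\ref{law}). That condition has a unique solution, as the graph is acyclic. This proves necessity. For sufficiency in (ii), make all variables outside $\SET D$ exogenous. In (iii), also give each $V\in\SET D$ as parents $U$ and its predecessors in the union graph, and let it follow the law of the member coded by $U$.
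\end{proof}

We modify the systems of Definition \ref{sys} as follows, with $\SET D$ ranging over all finite sets as above.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For arbitrary teams, causal or generalized, omit \ru{Sol}, \ru{Law}, \ru{Ex} and \ru{Unf}. Add \ru{Cen}: from $t$ infer $\dia It$, where $t$ is an assignment on $\SET D$ and $I\subseteq t$.
\item For recursive teams, take \ru{Sol}, \ru{Law}, \ru{Ex} and \ru{Rec} with $\SET D$ in place of $\Dom$. For recursive causal teams, replace \ru{Unf} by \ru{Ord}: the case rule with cases $\neg\delta_1,\dots,\neg\delta_k$, for $\delta_1,\dots,\delta_k$ as in \ru{Rec}.
\end{itemize}

\begin{teo}
For finite sets of premises, these systems are sound and complete for $\CO$ and $\COV$, and also for $\COD$ if $\iota=0$. Consequence in $\COD$ is decidable if $\iota\leq1$, and $\Pi^0_1$-hard otherwise.
\end{teo}
\begin{proof}
The new rules are sound by Lemma \ref{hidden}. For completeness, fix $\SET D$ containing the variables of the premises and conclusion, and repeat the proof of Theorem \ref{compl} with saturated sets of formulas in these variables. The proof of Lemma \ref{truth} uses none of the omitted rules.

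For arbitrary teams, the resulting profiles are admissible. The first two conditions follow from \ru{Eff} and \ru{Cen}. For the third, suppose $I\subseteq J\subseteq t$ and $[J]\neg t\in\Sigma$. Since $IJ=J$, \ru{Exp} gives $[I][J]\neg t\in\Sigma$, and \ru{Cen} and \ru{Mon} give $[I]\neg t\in\Sigma$.

For recursive teams, Lemma \ref{model} gives recursive models on $\SET D$. A cycle in the union of their graphs would falsify every case of an instance of \ru{Ord}, and is excluded just as non-uniformity was. In each case Lemma \ref{hidden} supplies the countermodel.

For $\iota\leq1$, put the variable $Y$ with infinite range, if there is one, into $\SET D$, and argue as in Theorem \ref{one}. In the recursive semantics, quantify over recursive models on $\SET D$ after $\exists\rho'$. For causal teams, first quantify universally over linear orders of $\SET D$, and restrict to models that respect the order. In the other two semantics, quantify after $\exists\rho'$ over admissible profiles restricted to interventions over a box $N$ for the formulas. These are coded by finite tuples of elements and subsets of $\Ran(Y)$. Each extends to a full admissible profile, in which $P(J)$ consists of those $t\supseteq J$ that equal $s$ or lie in $P(I)$ for some $I\subseteq J$ over $N$. By Lemma \ref{hidden}, these monadic sentences express consequence. If $\iota=0$, all the quantifiers are finite.

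The hardness proof of Theorem \ref{hard} applies unchanged.
\end{proof}

\section{Conclusion}

Recursivity can be dropped from the theorems of \cite{BY20} without loss. Finiteness of the signature can be dropped from the completeness theorems for $\CO$ and $\COV$, provided that the sets of premises are finite. For $\COD$, effective axiomatization is possible exactly up to one infinite range. The obstruction lies in the interaction of dependence atoms with $\lor$, and does not involve counterfactuals.

We have not characterized the classes definable in $\COD$ when $\iota>0$. Our reduction also needs a premise, so it does not determine the complexity of validity when $\iota\geq2$. Finally, our systems are for Halpern's interventions. On cyclic systems the interventions of \cite{BarGal} would need different rules, although the lower bound of Theorem \ref{hard} applies to them as well.

\end{document}
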